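\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[The multiplier theorem for Dirichlet series]{A short proof of the multiplier theorem \\ for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aleman, Olsen and Saksman that relates Fourier multipliers on the infinite torus to those on the line. Each of its two inequalities follows from one change of variables and Fatou's lemma. We also show that one inequality is false as originally stated. We prove it for symbols that are continuous almost everywhere, a condition that turns out to be necessary when $p\neq2$.
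\end{abstract}

\keywords{Dirichlet series, Hardy spaces, infinite torus, Fourier multipliers, transference}
\subjclass[2020]{Primary 42B15; Secondary 30B50, 42A45}

\maketitle

\section{Introduction}

The Hardy spaces $\Hp^p$ of Dirichlet series go back to Hedenmalm, Lindqvist and Seip \cite{hls} for $p=2$, and to Bayart \cite{bayart} for general $p$. They are conveniently described on the compact group $\T^\infty$, with its Haar probability measure $\mathrm{d}z$. The characters of this group are the monomials $z^\nu$, where $\nu$ runs over the set $\Z^\infty_{\mathrm{fin}}$ of finitely supported integer sequences. If $p_1,p_2,\ldots$ are the primes, then
\[
  r:\nu\longmapsto r_\nu=p_1^{\nu_1}p_2^{\nu_2}\cdots
\]
is an isomorphism of $\Z^\infty_{\mathrm{fin}}$ onto the multiplicative group $\Q_+$. The Bohr lift replaces $n^{-s}$ by the monomial $z^\nu$ with $r_\nu=n$, and identifies $\Hp^p$ with the closed span $H^p(\T^\infty)$ of these monomials in $L^p(\T^\infty)$. For a function $m$ on $\R_+=(0,\infty)$, the map $\sum a_nn^{-s}\mapsto\sum m(n)a_nn^{-s}$ thus becomes a restriction of the Fourier multiplier with symbol $m\circ r$.

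The main result of Aleman, Olsen and Saksman \cite[Theorem 1]{aos} is the identity of multiplier norms
\begin{equation}\label{identity}
  \norm{m\circ r}_{M_p(\T^\infty)}=\norm{m\circ\exp}_{M_p(\R)},\qquad 1\le p<\infty,
\end{equation}
stated for regulated $m$ that are continuous at the rationals. From it they obtain a Littlewood--Paley inequality for $\Hp^p$, and the fact that $\{n^{-s}\}$ is a Schauder basis when $p>1$. Their proof combines de Leeuw's transference theorem with rational approximation, unimodular matrices and the prime number theorem. The proof given here uses only Fourier inversion and the basic theorems of integration.

We cannot prove the statement exactly as it is worded, because one half of it is false. In \cite{aos}, a function is called \emph{regulated} if
\begin{equation}\label{regulated}
  m(x)=\lim_{\eps\to0^+}\frac1{2\eps}\int_{-\eps}^{\eps}m(x+t)\dif t\qquad\text{for every }x.
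\end{equation}
Such a function can be continuous and zero at every rational, yet positive almost everywhere. We therefore prove the inequality ``$\le$'' in \eqref{identity} assuming only continuity at the rationals, and the inequality ``$\ge$'' assuming only continuity almost everywhere. If ``regulated'' is given its other usual meaning, that one-sided limits exist everywhere, then $m$ has only countably many discontinuities, and we obtain the statement of \cite{aos} in full.

Section~\ref{multipliers} contains the whole proof. In Section~\ref{consequences} we give the counterexample and show that the correction loses nothing: for $p\ne2$ our theorem gives \eqref{identity} for every symbol considered in \cite{aos} for which it is true, while for $p=2$ the identity merely compares two supremum norms.

\section{Fourier multipliers}\label{multipliers}

We begin with notation and with the earlier work on which the argument draws. Fix $1\le p<\infty$. For $\mu\in L^\infty(\R)$ and a Schwartz function $f$, put
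\[
  \hat f(\xi)=\frac1{2\pi}\int_\R f(x)\e^{-\im x\xi}\dif x,
  \qquad
  T_\mu f(x)=\int_\R\mu(\xi)\hat f(\xi)\e^{\im x\xi}\dif\xi.
\]
Then $\norm{\mu}_{M_p(\R)}$ is the least $C$ with $\norm{T_\mu f}_p\le C\norm{f}_p$ for all such $f$. By density, it is enough to test $f\in C_c^\infty(\R)$. Multipliers are necessarily bounded, with $\norm\mu_\infty\le\norm\mu_{M_p(\R)}$, so we set the norm equal to $\infty$ when $\mu\notin L^\infty(\R)$. Likewise, $\norm{m\circ r}_{M_p(\T^\infty)}\in[0,\infty]$ is the $L^p(\T^\infty)$ operator norm of
\[
  T_{m\circ r}:\sum_\nu a_\nu z^\nu\longmapsto\sum_\nu m(r_\nu)a_\nu z^\nu
\]
on trigonometric polynomials. A symbol is a multiplier when its norm is finite.

For bounded continuous $m$, the identity \eqref{identity} can also be derived from the theorems of de Leeuw \cite{deleeuw}, which are summarised in the introduction of \cite{cppr}. His passage from the line to a compact group multiplies a polynomial by a slowly varying Gaussian, and then uses duality and mean values; see \cite[Chapter VII.3]{sw}. There are versions without duality, which estimate an error term instead. Xu \cite[Section 2]{xu} does so by interpolation, and Fan and Sato \cite{fs} by a uniform bound on large boxes (see also \cite[Section 4]{bo}).

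We keep de Leeuw's slowly varying factor and borrow the averaging over orbits of Calder\'on \cite{calderon} and Coifman and Weiss \cite{cw}. The simplification comes from averaging \emph{before} taking any limit. This gives an exact inequality on $\R\times\T^\infty$, after which pointwise convergence suffices. No duality, mean value theorem, error estimate or approximation by integrable kernels is needed. For the converse we use the classical Riemann sum argument (see \cite[Chapter VII.3]{sw}, \cite[Theorem C]{cppr} and \cite[Section 2]{xu}). Our only addition there is to choose the mesh $\log(1+1/N)$, so that the sample points are already logarithms of rationals.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $m:\R_+\to\C$ be measurable.
\begin{enumerate}
\item[(a)] If $m$ is continuous at every rational point, then
\[
  \norm{m\circ r}_{M_p(\T^\infty)}\le\norm{m\circ\exp}_{M_p(\R)}.
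\]
\item[(b)] If $m$ is continuous at almost every point, then
\[
  \norm{m\circ\exp}_{M_p(\R)}\le\norm{m\circ r}_{M_p(\T^\infty)}.
\]
\end{enumerate}
Under both hypotheses, therefore, $m\circ r$ is a multiplier on $L^p(\T^\infty)$ exactly when $m\circ\exp$ is one on $L^p(\R)$, and \eqref{identity} holds.
\end{theorem}

\begin{proof}
Write $\mu=m\circ\exp$ and $\lambda_\nu=\log r_\nu$. In each part, let $C$ be the right-hand side, which we may assume is finite.

\smallskip
(a) Fix a trigonometric polynomial $F(z)=\sum a_\nu z^\nu$ and a Schwartz function $g\neq0$ on $\R$. Let $\phi(x)=(2^{\im x},3^{\im x},5^{\im x},\ldots)\in\T^\infty$. For $\eps>0$ and $z\in\T^\infty$, consider the Schwartz function
\[
  f_z(x)=g(\eps x)F\bigl(z\phi(x)\bigr)
  =\sum_\nu a_\nu z^\nu\int_\R\hat g(\xi)\e^{\im(\lambda_\nu+\eps\xi)x}\dif\xi.
\]
Applying $T_\mu$ inserts the factor $\mu(\lambda_\nu+\eps\xi)$ in the integral. Hence $T_\mu f_z(x)=G_\eps\bigl(\eps x,z\phi(x)\bigr)$, where
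\[
  G_\eps(y,w)=\sum_\nu a_\nu w^\nu\int_\R\mu(\lambda_\nu+\eps\xi)\hat g(\xi)\e^{\im y\xi}\dif\xi.
\]
Integrate the inequality $\norm{T_\mu f_z}_p^p\le C^p\norm{f_z}_p^p$ over $z\in\T^\infty$. On both sides, substitute first $w=z\phi(x)$, which preserves Haar measure for each fixed $x$, and then $y=\eps x$. The factors $1/\eps$ cancel, leaving
\[
  \norm{G_\eps}_{L^p(\R\times\T^\infty)}\le C\norm{g}_p\norm{F}_p.
\]
Since $\mu\in L^\infty(\R)$ is continuous at each $\lambda_\nu$, dominated convergence gives $G_\eps(y,w)\to g(y)\,T_{m\circ r}F(w)$ at every point as $\eps\to0$. By Fatou's lemma, $\norm{g}_p\norm{T_{m\circ r}F}_p\le C\norm{g}_p\norm{F}_p$, which proves (a).

\smallskip
(b) Testing on monomials gives $\abs{m}\le C$ on $\Q_+$, and hence almost everywhere by continuity. Fix $f\in C_c^\infty(\R)$. Let $h=\log(1+1/N)$, with the integer $N$ so large that $f$ is supported in $J_h=(-\pi/h,\pi/h)$. Note that $h=\lambda_\kappa$ for some $\kappa\ne0$. On $J_h$, the function $f$ equals its absolutely convergent Fourier series $h\sum_{n\in\Z}\hat f(nh)\e^{\im nhx}$. Put
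\[
  F(z)=h\sum_{n\in\Z}\hat f(nh)z^{n\kappa},
  \qquad
  S_h(x)=h\sum_{n\in\Z}\mu(nh)\hat f(nh)\e^{\im nhx}.
\]
Thus $f$ and $S_h$ arise from $F$ and $T_{m\circ r}F$ on replacing $z^\kappa$ by $\e^{\im hx}$. Both $z^\kappa$, for $z\in\T^\infty$, and $\e^{\im hx}$, for $x\in J_h$, are uniformly distributed on the circle. The inequality $\norm{T_{m\circ r}F}_p\le C\norm{F}_p$ therefore reads
\begin{equation}\label{sampled}
  \int_{J_h}\abs{S_h(x)}^p\dif x\le C^p\norm{f}_p^p.
\end{equation}
With $\xi_h=h\lfloor\xi/h\rfloor$, we have
\begin{equation}\label{riemann}
  S_h(x)=\int_\R\mu(\xi_h)\hat f(\xi_h)\e^{\im x\xi_h}\dif\xi.
\end{equation}
The integrand is $O((1+\abs\xi)^{-2})$ uniformly in $N$. As $N\to\infty$, it tends to $\mu(\xi)\hat f(\xi)\e^{\im x\xi}$ wherever $\mu$ is continuous. So $S_h(x)\to T_\mu f(x)$ for every $x$, and Fatou's lemma in \eqref{sampled} gives $\norm{T_\mu f}_p\le C\norm f_p$.
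\end{proof}

\section{A counterexample and some consequences}\label{consequences}

We first show that the hypothesis in (b) cannot be replaced by that of \cite{aos}. The construction follows Pompeiu's \cite{pompeiu} derivatives with a dense set of zeros, and the averaging estimate is of the kind used by Katznelson and Stromberg \cite{ks}.

\begin{example}\label{example}
Enumerate $\Q_+$ as $q_1,q_2,\ldots$, and define, for $x>0$,
\[
  u(x)=\sum_{k\ge1}2^{-k}\abs{x-q_k}^{-1/2}\in(0,\infty],
  \qquad
  m(x)=\frac1{1+u(x)}.
\]
The function $u$ is lower semicontinuous. So $m$ is continuous and zero wherever $u=\infty$, in particular at every rational.

Suppose next that $u(x)<\infty$. For $a\ne0$, we have
\[
  \frac1{2\eps}\int_{-\eps}^\eps\abs{a+t}^{-1/2}\dif t\le3\abs a^{-1/2}.
\]
Indeed, the integrand is at most $\sqrt2\abs a^{-1/2}$ if $\eps\le\abs a/2$, and otherwise the mean is at most $2\eps^{-1/2}$. Taking $a=x-q_k$ and using dominated convergence in the sum over $k$, we find that the mean of $\abs{u(x+t)-u(x)}$ over $\abs t<\eps$ tends to $0$. The same then holds for $m$, since $\abs{m(y)-m(x)}\le\abs{u(y)-u(x)}$. Hence every point is a Lebesgue point of $m$, and \eqref{regulated} holds.

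Finally, the integral of $u$ over any interval of length one is at most $2\sqrt2<3$. Thus $m>0$ almost everywhere, and $m>1/4$ on a subset of positive measure of each such interval. For every $p$, we conclude that
\[
  \norm{m\circ r}_{M_p(\T^\infty)}=0,\qquad\norm{m\circ\exp}_{M_p(\R)}\ge1/4.
\]
The function $xm(x)$ is also regulated, and is continuous and zero at the rationals, but it is not essentially bounded. It gives the zero multiplier on $\T^\infty$ and no multiplier on $\R$. So the equivalence asserted in \cite{aos} fails along with the norm identity.
\end{example}

The gap in \cite{aos} lies in the second part of the proof. There $m(\e^{\gamma n})$ is approximated by values of $m$ at rationals, although $m$ need not be continuous at $\e^{\gamma n}$.

To see that our hypothesis is the right one, we quote a theorem of Lebedev and Olevskii \cite{lo96,lo06}, which is used only in the next corollary. It says that \emph{a multiplier $\mu$ on $L^p(\R)$, $p\ne2$, is essentially continuous at almost every point}. Here essential continuity at $\xi$ means that there is a number $c$ such that, for each $\delta>0$, we have $\abs{\mu-c}\le\delta$ almost everywhere in some neighbourhood of $\xi$.

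\begin{corollary}\label{sharp}
Let $1\le p<\infty$, $p\ne2$, and let $m$ satisfy \eqref{regulated} and be continuous at the rationals. Then $m\circ\exp$ is a multiplier on $L^p(\R)$ if and only if $m\circ r$ is a multiplier on $L^p(\T^\infty)$ and $m$ is continuous almost everywhere. In that case \eqref{identity} holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, we need only show that $m$ is continuous almost everywhere when $m\circ\exp$ is a multiplier. If $\abs{m-c}\le\delta$ almost everywhere on an open interval, then \eqref{regulated} gives the same bound at every point of that interval. So $m$ is continuous wherever it is essentially continuous, and the theorem just quoted applies.
\end{proof}

If $m\circ r$ is not a multiplier, then both sides of \eqref{identity} are infinite by (a). For $p\ne2$, Theorem~\ref{main} thus covers every true instance of the original statement. For $p=2$, Plancherel's theorem reduces \eqref{identity} to the condition $\sup_{\Q_+}\abs m=\norm m_{L^\infty(\R_+)}$.

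Alternatively, one can keep the whole class of symbols in \cite{aos}, for every $p$, and alter $m$ at its points of discontinuity.

\begin{corollary}
Let $1\le p<\infty$, and let $m$ be measurable and continuous at the rationals. There is a measurable function $\tilde m$, which is continuous and equal to $m$ at each point of continuity of $m$, such that
\[
  \norm{m\circ r}_{M_p(\T^\infty)}=\norm{\tilde m\circ\exp}_{M_p(\R)}.
\]
\end{corollary}

\begin{proof}
Let $C$ be the left-hand side. If $C=\infty$, take $\tilde m=m$ and use (a). Otherwise, in the notation of the proof of (b), the functions $\xi\mapsto\mu(\xi_h)$ are bounded by $C$. A subsequence therefore converges weak$^*$ to some $\tilde\mu\in L^\infty(\R)$. Since $\hat f(\xi_h)\e^{\im x\xi_h}\to\hat f(\xi)\e^{\im x\xi}$ in $L^1(\mathrm{d}\xi)$, formula \eqref{riemann} gives $S_h(x)\to T_{\tilde\mu}f(x)$ along this subsequence. Then \eqref{sampled} and Fatou's lemma give $\norm{\tilde\mu}_{M_p(\R)}\le C$.

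On each open interval $I$ with rational endpoints, $\tilde\mu$ takes values in the closed convex hull of $\mu(I)$ almost everywhere. Redefining $\tilde\mu=\mu$ on the union of the exceptional null sets makes this true everywhere. Hence $\tilde\mu$ is continuous and equal to $\mu$ wherever $\mu$ is continuous. Now (a), applied to $\tilde m=\tilde\mu\circ\log$, gives the opposite inequality.
\end{proof}

The applications in \cite{aos} are unaffected by Example~\ref{example}. The Marcinkiewicz theorem, the Littlewood--Paley inequality and the Schauder basis property given there use only (a). The H\"ormander--Mihlin theorem for $p=1$ needs the analytic version of (a), which our proof also supplies. Indeed, if $F\in H^p(\T^\infty)$ is a polynomial and $\hat g$ is supported in $[0,\infty)$, then every $f_z$ has spectrum in $[0,\infty)$. So, for bounded measurable $m$ continuous at the rationals,
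\[
  \norm{T_{m\circ r}}_{H^p(\T^\infty)\to L^p(\T^\infty)}\le\norm{T_{m\circ\exp}}_{H^p(\R)\to L^p(\R)},
\]
where $H^p(\R)$ is the subspace of $L^p(\R)$ of functions with spectrum in $[0,\infty)$.

\end{document}
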